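\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}} \def\C{{\mathbb C}} \def\Ha{{\mathbb H}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\de}{\partial}
\newcommand{\hd}{{\widehat d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Addendum}[Theorem]{Addendum}

\begin{document}

\title{\Large A short proof of the smooth classification of embeddings\\ of non-simply-connected 4-manifolds in 7-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crowley and Skopenkov classified smooth embeddings in $S^7$ of a closed connected orientable 4-manifold with torsion free first homology, up to an indeterminacy given by a homomorphism $\theta$.
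We give a shorter proof of their description of the action of knots $S^4\to S^7$.
The main new step is {\it a formula for $\theta$ as a relative characteristic number of a spin 6-manifold}.
It replaces their parametric surgery constructions.
We also give a direct proof that the Kreck invariant is complete.
\end{abstract}

\tableofcontents

\section{Overview and main results}\label{s:main}

Manifolds, embeddings and isotopies are smooth.
Throughout, $N$ is a closed connected oriented 4-manifold, $H_q:=H_q(N;\Z)$, and $H_1$ is torsion free.
We write $E^7(N)$ for the set of isotopy classes of embeddings $N\to S^7$.
Haefliger \cite{Ha66} showed that $E^7(S^4)\cong\Z_{12}$.
This group of knots acts on $E^7(N)$ by embedded connected sum $\#$.

\begin{Remark}[Earlier work]
When $H_1=0$, the set of orbits is known from \cite{BH70}.
The orbits themselves were then found in special cases in \cite{Sk10}, and in all cases in \cite{CS11}.
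For torsion free $H_1$, Crowley and Skopenkov found the set of orbits in \cite{CSI} and described the orbits in \cite{CSII}.
Theorems \ref{t:torus} and \ref{t:gen} below, and the invariants in them, are theirs \cite[Theorems 1.2 and 1.6]{CSII}.
Only the proof is new.
\end{Remark}

We begin with $N=S^1\times S^3$.
Let $\tau\colon\Z^2\to E^7(S^1\times S^3)$ be the family of embeddings from \cite[\S1.2]{CSI}, and let $P_{l,b}$ be the orbit of $\tau(l,b)$.

\begin{Theorem}[proved in \S\ref{s:torus}]\label{t:torus}
(a) The orbits $P_{l,b}$ cover $E^7(S^1\times S^3)$, and any two of them are equal or disjoint.

(b) $P_{l,b}=P_{l',b'}$ if and only if $l=l'$ and $b\equiv b'\bmod 2l$.

(c) $|P_{l,b}|=12$ for $l\ne0$, and $|P_{0,b}|=2\gcd(b,6)$.
\end{Theorem}

{\bf Definition of $H_2^{DIFF}$, a symmetric pair, $d$, $\hd$, $K_{u,l}$ and $C_{u,l}$.}
Let $H_2^{DIFF}$ consist of those $u\in H_2$ which are dual to $w_2(N)$ modulo 2 and satisfy $u\cap u=\sigma(N)$.
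Let $B(H_3)$ be the group of integral bilinear forms on $H_3$.
For $l\in B(H_3)$ define $\overline l\colon H_3\to H_1$ by $l(y',y)=y'\cap\overline ly$.
Call $(u,l)$ {\it symmetric} if $l(y',y)=l(y,y')+u\cap y\cap y'$ for all $y,y'\in H_3$.

Given $u$, let $d$ be its divisibility ($d=0$ for $u=0$), and put $\hd:=\gcd(d,24)$.
Write $\rho_d$ for reduction modulo $d$, with $\Z_0=\Z$.
Put
$$K_{u,l}:=\ker(2\rho_d\overline l)\subset H_3,\qquad C_{u,l}:=\coker(2\rho_d\overline l)=H_1/(2\overline lH_3+dH_1).$$
For a symmetric pair, $l$ is symmetric modulo $d$, so intersection induces a pairing $\cap\colon C_{u,l}\times K_{u,l}\to\Z_d$.

\smallskip
The maps in the next theorem are defined in \S\ref{s:def}.
Each of $\beta_{u,l}$ and $\eta_{u,l,b}$ depends on a base point in its domain, and the theorem holds for all choices.

\begin{Theorem}\label{t:gen}
(a) The image of $\varkappa\times\lambda\colon E^7(N)\to H_2^{DIFF}\times B(H_3)$ is non-empty and is the set of symmetric pairs.

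(b) For $(u,l)$ in this image, $\beta_{u,l}\colon(\varkappa\times\lambda)^{-1}(u,l)\to C_{u,l}$ is onto.

(c) For each $b\in C_{u,l}$, the map $\theta_{u,l,b}\colon K_{u,l}\to\Z_\hd$ is a homomorphism with values in $4\Z_\hd$, and
$$\eta_{u,l,b}\colon\beta_{u,l}^{-1}(b)\to\Z_\hd/\im\theta_{u,l,b}$$
is a bijection onto the subgroup of even elements.
For $b,b'\in C_{u,l}$ and $y\in K_{u,l}$,
$$\theta_{u,l,b}(y)-\theta_{u,l,b'}(y)=4\rho_\hd\big((b-b')\cap y\big).$$

(d) The set $\beta_{u,l}^{-1}(b)$ has $\dfrac{\hd}{\gcd(d,2)\,|\im\theta_{u,l,b}|}$ elements.
\end{Theorem}

\begin{Addendum}\label{a:add}
There is an identification $E^7(S^4)=\Z_{12}$ for which $\eta_{u,l,b}(f\#a)=\eta_{u,l,b}(f)+[2a]$.
\end{Addendum}

Parts (a) and (b) belong to the earlier paper \cite[Theorem 1.3]{CSI}, and we quote them, as does \cite{CSII}.
We prove (c), (d) and the addendum.
Besides standard topology, this uses only the facts (Q1) and (Q2) of \S\ref{s:def}, which serve to define $\beta$.
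No result of \cite{CSII} or of \cite[\S4]{CSI} is quoted.

\begin{Remark}[Comparison with the original proof]
(a) In \cite[\S\S4, 5]{CSII} the properties of $\theta$ are proved by computing with explicit chains in 8-manifolds built by parametric surgery \cite[Lemma 4.8]{CSI}.
Here we construct no such manifolds.
That $\theta$ is a homomorphism is a special case of the additivity of $\eta$.
For the other two properties, we observe that the class defining $\theta$ is pulled back from $S^2$.
So we take an {\it arbitrary} null-bordism over which the map to $S^2$ extends, and pass to the preimage of a point (Lemma \ref{l:form}).

(b) In \cite{CSII} the injectivity of $\eta$ is obtained by adapting the proof of \cite[Theorem 2.8]{CSI}, which rests on an Almost Diffeomorphism Theorem.
In \S\ref{s:iso} we prove it directly, by adding four standard manifolds to a null-bordism.
The auxiliary mod 2 invariant $\eta'$ of those papers is not needed.

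(c) The following ideas are borrowed.
The method of \S\ref{s:iso} is Kreck's modified surgery \cite{Kr99}, with the characteristic numbers of \cite{KS91}, as applied to embeddings in \cite{Sk08,CS11,CSI}.
The additivity of $\eta$, the use of the non-trivial $S^2$-bundle over $S^5$, and the realization of $\eta$ by counting knots come from \cite{Sk08,CS11}.
Wall's congruence \cite{Wa66} for 6-manifolds, which we use in \S\ref{s:theta}, is also used in \cite{CSII}.
\end{Remark}

\section{Definition of the invariants}\label{s:def}

We use cohomology.
Identify $H_q$ with $H^{4-q}(N)$, so that $b\cap y=\langle b\cup y,[N]\rangle$ for $b\in H_1$, $y\in H_3$.
Our definitions are Poincar\'e dual to those of \cite[\S2]{CSII}, up to orientation conventions, which can only replace an invariant by its negative.

For a spin manifold, $p$ denotes the class $p_1/2$.
A spin 7-manifold is parallelizable if and only if $p=0$, because $\pi_q(SO_7)=0$ for $q=4,5,6$.

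\smallskip
{\bf Definition of $C$, $x$, $\varkappa$ and $\lambda$.}
Let $C=C_f$ be the complement of an open tubular neighborhood of an embedding $f\colon N\to S^7$.
It is simply connected.
Its boundary is the normal sphere bundle $\nu\colon\de C\to N$; we omit $\nu^*$ from the notation.
By Alexander duality, $H^*(C)$ is free,
$$H^2(C)\cong\Z,\qquad H^3(C)\cong H_3,\qquad H^4(C)\cong H_2,$$
and the coboundary $\delta$ of the pair $(C,\de C)$ gives isomorphisms $H^q(N)\to H^{q+1}(C,\de C)$ for $q=1,2,3$.
Let $x\in H^2(C)$ be the generator with $\langle xa,[\de C]\rangle=\langle a,[N]\rangle$ for $a\in H^4(N)$.
It takes the value 1 on the fibre of $\nu$.

The class $u=\varkappa(f)\in H_2$ corresponds to $x^2\in H^4(C)$.
Thus $x^2$ has divisibility $d$.
The form $l=\lambda(f)$ is defined by
\begin{equation}\label{e:lam}
\delta(xy)=x\,\delta y=\pm\delta(\overline ly)\in H^4(C,\de C)\qquad\text{for }y\in H_3,
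\end{equation}
with a universal sign that will not matter.
So $y\in K_{u,l}$ if and only if $2x\,\delta y\equiv0\bmod d$.

From now on, $f,f_0,f_1,f_2$ are embeddings with the same invariants $(u,l)$.
Put $K:=K_{u,l}$ and $C_k:=C_{f_k}$.

\smallskip
{\bf Definition of $M_\varphi$, a $\pi$-isomorphism, a joint Seifert class and a $d$-class.}
Let $\varphi\colon\de C_0\to\de C_1$ come from an isomorphism of the oriented normal bundles over $\id_N$.
We use $\varphi$ to identify both boundaries with one manifold $\de C$.
Call $\varphi$ a {\it $\pi$-isomorphism} if $M_\varphi:=C_0\cup_\varphi(-C_1)$ is parallelizable.
A {\it joint Seifert class} is a class $Y\in H^2(M_\varphi)$ restricting to $x$ on both $C_0$ and $C_1$.
It is a {\it $d$-class} if $\rho_dY^2=0$.
We regard $\delta$ as taking values in $H^*(M_\varphi)$, via $H^*(C_0,\de C)=H^*(M_\varphi,C_1)$.

\smallskip
(Q1) \cite[Lemmas 2.4, 2.5]{CSI} {\it A $\pi$-isomorphism $\de C_0\to\de C_1$ exists, and over the complement of a 4-ball in $N$ it is unique up to homotopy through bundle isomorphisms.
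Every $\pi$-isomorphism has a joint Seifert class.}

\begin{Lemma}\label{l:coh}
Let $\varphi$ be a $\pi$-isomorphism, $Y$ a joint Seifert class, and $M:=M_\varphi$.

(a) With coefficients in $\Z$ or $\Z_d$, the restrictions $H^q(M)\to H^q(C_k)$ are onto for $q=2,3$, and the sequence
$$0\to H^q(C_0,\de C)\to H^q(M)\to H^q(C_1)$$
is exact for $q=2,3,4$.
In particular, $H^4(M;\Z)$ is free and $\rk H^3(M;\Z)=\rk H_1+\rk H_2$.

(b) The joint Seifert classes are the classes $Y+\delta y$ with $y\in H_3$, and $(Y+\delta y)^2=Y^2\pm2\delta(\overline ly)$.
\end{Lemma}

\begin{proof}
The class $Y$ gives surjectivity for $q=2$, and shows that the two classes $x$ agree on $\de C$.
By Leray--Hirsch, each element of $H^3(\de C)$ has the form $xy+b$ with $y\in H_3$, $b\in H_1$.
By \eqref{e:lam}, it extends over $C_k$ if and only if $b=\mp\overline ly$.
This condition does not depend on $k$, which gives surjectivity for $q=3$.
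The same follows modulo $d$ because $H^*(C_k)$ is free.
The rest of (a) follows from the exact sequence of $(M,C_1)$.
Part (b) follows from (a), \eqref{e:lam} and $(\delta y)^2=0$.
\end{proof}

{\bf Definition of $\beta$.}
Since $\rho_dY^2$ vanishes on $C_1$, it equals $\delta b$ for a unique $b\in H_1\otimes\Z_d$.
Put $\beta(f_0,f_1):=[b]\in C_{u,l}$, and $\beta_{u,l}(f):=\beta(f,f')$ for a fixed $f'$.

\smallskip
(Q2) \cite[\S2.3, Lemmas 2.3, 2.9, 2.10]{CSI} {\it The class $\beta(f_0,f_1)$ does not depend on $\varphi$ or $Y$, and $\beta(f_0,f_2)=\beta(f_0,f_1)+\beta(f_1,f_2)$.
Connected sum with a knot does not change $\varkappa$, $\lambda$ or $\beta$.}

\smallskip
By Lemma \ref{l:coh}, a $d$-class $Y$ exists if and only if $\beta(f_0,f_1)=0$.
In that case the $d$-classes are the classes $Y+\delta y$ with $y\in K$.

\smallskip
{\bf Definition of $\eta(\varphi,Y)$ and $\theta(f,y)$.}
Let $W$ be a compact oriented 8-manifold, and let $a,a'\in H^4(W;\Z_m)$ vanish on $\de W$.
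Put
$$a\cdot a':=\langle\overline a\cup a',[W]\rangle\in\Z_m,$$
where $\overline a\in H^4(W,\de W;\Z_m)$ is a lift of $a$.
This number equals $\langle\overline a\cup\overline{a'},[W]\rangle$, so it is symmetric and independent of the lift.
Suppose $W$ is cut into two pieces, and $a,a'$ vanish on the union of the boundaries of the pieces.
Taking lifts relative to this union shows that $a\cdot a'$ is the sum of the products on the pieces.

We need three standard facts.

$\bullet$ On a spin 8-manifold, $\rho_2p$ is the Wu class $v_4$.
So $\langle\overline a^2,[W]\rangle=\langle\overline a\cup p,[W]\rangle$ for every $\overline a\in H^4(W,\de W;\Z_2)$.

$\bullet$ For a closed spin 8-manifold $W$ and $z\in H^2(W)$, the index theorem gives
\begin{equation}\label{e:ind}
\langle z^4-pz^2,[W]\rangle=24\,\langle(e^z-1)\widehat A(W),[W]\rangle\equiv0\bmod24.
\end{equation}

$\bullet$ $\Omega_5^{Spin}(\C P^\infty)=\Omega_7^{Spin}(\C P^\infty)=0$.
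Indeed, the only terms of the Atiyah--Hirzebruch spectral sequence in these degrees are $E^2_{4,1}$ and $E^2_{6,1}$.
They do not survive, because $Sq^2x=x^2$ and $Sq^2x^3=x^4$ in $H^*(\C P^\infty;\Z_2)$.

Let $\varphi$ be a $\pi$-isomorphism and $Y$ a $d$-class.
There is a {\it null-bordism} $(W,z)$, that is, a compact spin manifold $W$ with $\de W=M_\varphi$ and a class $z\in H^2(W)$ extending $Y$.
Using the product modulo $d$, define the {\it Kreck invariant}
$$\eta(\varphi,Y):=\rho_\hd\big(z^2\cdot(z^2-p)\big)\in\Z_\hd.$$
It does not depend on $(W,z)$: glue two null-bordisms and apply \eqref{e:ind}.
It is even, by the Wu formula if $d$ is even, and trivially if $d$ is odd.

The double $M_f:=M_{\id}=\de(C\times I)$ has the $d$-class $x$ pulled back from $C$.
We have $\eta(\id,x)=0$, since $\rho_dx^2=0$ on $C\times I$.
For $y\in K$ define
$$\theta(f,y):=\eta(\id,x+\delta y)\in\Z_\hd.$$
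When $N=S^4$, there is just one joint Seifert class for a $\pi$-isomorphism $\psi$.
It is a $0$-class, and we write $\eta(\psi)\in\Z_{24}$ for its invariant.

\begin{Lemma}[Additivity]\label{l:add}
Let $\varphi\colon\de C_0\to\de C_1$ be a $\pi$-isomorphism with a $d$-class $Y$.

(a) If $\varphi'\colon\de C_1\to\de C_2$ is a $\pi$-isomorphism with a $d$-class $Y'$, then $\varphi'\varphi$ is a $\pi$-isomorphism with a $d$-class $Y''$ such that $\eta(\varphi'\varphi,Y'')=\eta(\varphi,Y)+\eta(\varphi',Y')$.

(b) $\eta(\varphi,Y+\delta y)=\theta(f_0,y)+\eta(\varphi,Y)$ for $y\in K$.
Hence $\theta(f,\cdot)$ is a homomorphism on $K$.

(c) If $\psi\colon\de C_{g_0}\to\de C_{g_1}$ is a $\pi$-isomorphism for knots $g_0,g_1$, then $\varphi\#\psi\colon\de C_{f_0\#g_0}\to\de C_{f_1\#g_1}$ is a $\pi$-isomorphism with a $d$-class $Y''$ such that $\eta(\varphi\#\psi,Y'')=\eta(\varphi,Y)+\rho_\hd\,\eta(\psi)$.
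\end{Lemma}

\begin{proof}
For (a) and (c), take null-bordisms $(W,z)$ and $(W',z')$ for the two given isomorphisms.
We glue them along a common part $Q$ of their boundaries.

In (a), take $Q:=C_1$.
Then $\de(W\cup_QW')=M_{\varphi'\varphi}$.

In (c), the exterior $C_{f_k\#g_k}$ is the union of $C_{f_k}$ and $C_{g_k}$ along $D^4\times S^2$, the part of each boundary lying over a small disk.
After a homotopy, $\varphi$ and $\psi$ are the identity there, and this defines $\varphi\#\psi$.
Take $Q:=D^4\times S^2\times[-1,1]\cong D^5\times S^2$, a bicollar of this part in $M_\varphi$ and in $M_\psi$.
Then $\de(W\cup_QW')=M_{\varphi\#\psi}$.

In both cases $Q$ is simply connected and $z|_Q=z'|_Q$.
So $W\cup_QW'$ is spin, and $z,z'$ glue to a unique class $z''$.
Also $H^3(\de W)\to H^3(Q)$ is onto with coefficients in $\Z$ or $\Z_d$; in (a) this is Lemma \ref{l:coh}.a.
By Mayer--Vietoris, $p$ and $\rho_d(z'')^2$ vanish on $\de W\cup_Q\de W'$.
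Therefore the new boundary is parallelizable, $z''$ restricts on it to a $d$-class $Y''$, and the products add.

For (b), apply (a) to $(\id,x+\delta y)$ and $(\varphi,Y)$.
The glued class on $M_{f_0}\cup_{C_0}M_\varphi$ is $\delta y$ plus the pull-back of $Y$ under the map folding $M_{f_0}$ onto $C_0$.
So $Y''=Y+\delta y$.
Taking $\varphi=\id$ and $Y=x+\delta y'$ gives $\theta(f,y+y')=\theta(f,y)+\theta(f,y')$.
\end{proof}

{\bf Definition of the twist.}
The exterior of the standard knot is $D^5\times S^2$.
The {\it twist} $\psi_0$ is the automorphism of its boundary $S^4\times S^2$ given by the non-zero element of $\pi_4(SO_3)\cong\Z_2$.

\begin{Lemma}\label{l:tw}
The twist is a $\pi$-isomorphism.
It has a null-bordism $(D,z)$ such that $D\simeq\C P^2$, $z$ generates $H^2(D)$, and a generator $e\in H_4(D)$ satisfies $e\cdot e=z^2(e)=p(e)=1$.
The manifold $-D$ is also a null-bordism.
In particular, $\eta(\psi_0)=0$.
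\end{Lemma}

\begin{proof}
The manifold $M_{\psi_0}$ is the non-trivial linear $S^2$-bundle over $S^5$, and $H^4(M_{\psi_0})=0$.
Let $\ell$ be the tautological line bundle on $\C P^2$, let $z$ be the hyperplane class, and let $D$ be the disk bundle of $\ell^\perp$.
Projection to the unit vector makes $\de D$ a $\C P^1$-bundle over $S^5\subset\C^3$, and $z$ takes the value 1 on the fibre.
This bundle is associated with $SU_3\to S^5$.
It is non-trivial because $\pi_4(SU_3)=0$ and $\pi_4(SU_2)\cong\pi_4(SO_3)\ne0$.
Since the non-trivial bundle is unique, $\de D\cong M_{\psi_0}$ for either orientation of $D$.

As a stable real bundle, $TD=3\ell-\ell=2\ell$.
So $D$ is spin and $p=z^2$.
Finally, $c_2(\ell^\perp)=z^2$, so the zero section has self-intersection 1.
\end{proof}

\begin{Lemma}[proved in \S\ref{s:theta}]\label{l:theta}
Let $y\in K$.

(a) $\theta(f,y)\in4\Z_\hd$.

(b) $\theta(f_0,y)-\theta(f_1,y)=4\rho_\hd(\beta(f_0,f_1)\cap y)$.
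\end{Lemma}

\begin{Theorem}[Isotopy criterion; proved in \S\ref{s:iso}]\label{t:iso}
If $\eta(\varphi,Y)=0$ for some $\pi$-isomorphism $\varphi\colon\de C_0\to\de C_1$ and some $d$-class $Y$, then $f_0$ and $f_1$ are isotopic.
\end{Theorem}

{\bf Definition of $\theta_{u,l,b}$ and $\eta_{u,l,b}$.}
Put $\theta_{u,l,b}:=\theta(f,\cdot)$ for any $f\in\beta_{u,l}^{-1}(b)$.
By Lemma \ref{l:theta}.b and (Q2), the choice of $f$ is irrelevant.
For $f_0,f_1\in\beta_{u,l}^{-1}(b)$ put
$$\eta(f_0,f_1):=[\eta(\varphi,Y)]\in\Z_\hd/\im\theta_{u,l,b}.$$
For fixed $\varphi$, the values $\eta(\varphi,Y)$ fill exactly one coset of $\im\theta_{u,l,b}$, by Lemma \ref{l:add}.b.
By (Q1), any other $\pi$-isomorphism is homotopic to $\varphi$ or to $\varphi\#\psi_0$.
It gives the same coset by Lemmas \ref{l:add}.c and \ref{l:tw}.
So $\eta(f_0,f_1)$ is well defined.
Put $\eta_{u,l,b}(f):=\eta(f,f')$ for a fixed $f'\in\beta_{u,l}^{-1}(b)$.

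\begin{proof}[Proof of Theorem \ref{t:gen}.cd and Addendum \ref{a:add}]
The assertions about $\theta$ are Lemmas \ref{l:add}.b and \ref{l:theta}.

By Lemma \ref{l:add}.a, $\eta_{u,l,b}(f_0)-\eta_{u,l,b}(f_1)=\eta(f_0,f_1)$.
If this coset is zero, then $\eta(\varphi,Y)=0$ for some $Y$.
So $\eta_{u,l,b}$ is injective by Theorem \ref{t:iso}.

Apply this to $N=S^4$, with the standard knot as base point.
We obtain an injection $E^7(S^4)\to2\Z_{24}$, which is a homomorphism by Lemma \ref{l:add}.c.
Both groups have 12 elements, so it is an isomorphism.
Label by $a\in\Z_{12}$ the knot with invariant $2a$.

For general $N$, (Q2) and Lemma \ref{l:add}.c with $(\varphi,Y)=(\id,x)$ give $\eta(f\#a,f)=[2a]$.
This proves the addendum, and shows that all even elements are attained.
All values are even, so (c) is proved.
Part (d) follows because $|2\Z_\hd|=\hd/\gcd(d,2)$.
\end{proof}

\section{Proof of Lemma \ref{l:theta}}\label{s:theta}

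Fix $y\in K\subset H^1(N)$.
Represent it by a smooth map $h\colon N\to S^1$ with a regular value $q$.
Let
$$X:=(h\nu)^{-1}(q)\subset\de C,$$
oriented so that $\langle a,[X]\rangle=\langle y\cup a,[\de C]\rangle$ for $a\in H^5(\de C)$.

Put $B:=BSpin\times\C P^\infty$.
A spin manifold with a class in $H^2$ has a map to $B$, classifying its stable tangent bundle and that class.
In particular $(C,x)$ maps to $B$.
The restriction of this map makes $X$ a manifold over $B$, because its normal bundle in $C$ is framed.
Fix cocycles on $B$ representing $x$ and
$$\gamma:=\rho_d(2x^2-p).$$
We denote these cocycles and their pull-backs by the same letters.
On $C$ we have $p=0$ and $\rho_dx^2=0$.
So $\gamma=\delta c$ for some cochain $c\in C^3(C;\Z_d)$.
Below, integrals denote evaluation on fundamental chains.

\begin{Lemma}[Formula for $\theta$]\label{l:form}
There is a compact spin 6-manifold $V$ over $B$ with boundary $X$.
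For every such $V$ and every $c$ as above,
\begin{equation}\label{e:form}
\theta(f,y)=2\rho_\hd\left(\int_V\gamma\cup x-\int_Xc\cup x\right).
\end{equation}
\end{Lemma}

\begin{proof}
The existence of $V$ follows from $\Omega_5^{Spin}(\C P^\infty)=0$.
Let $s$ denote the generator of $H^2(S^2)$.
If $V$ is a closed spin 6-manifold, then \eqref{e:ind} for $V\times S^2$ and $z=x+s$ gives Wall's congruence $\langle4x^3-2px,[V]\rangle\equiv0\bmod24$.
So the right side of \eqref{e:form} does not depend on $V$, and it suffices to treat one $V$.

Write $M:=M_f=C_+\cup C_-$, where $C_+$ is the first copy of $C$.
Regard $h\nu$ as a map from $\de C$ to the equator of $S^2$.
Extend it to a map $g\colon M\to S^2$ which is transverse to the equator and sends the interiors of $C_+$ and $C_-$ to the two open hemispheres.
Then $g^*s=\delta y$ and $g^{-1}(q)=X$.
Map $M$ to $B$ through the folding map $M\to C$.
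Since
$$\Omega_7^{Spin}(\C P^\infty\times S^2)\cong\Omega_7^{Spin}(\C P^\infty)\oplus\Omega_5^{Spin}(\C P^\infty)=0,$$
$M$ bounds a spin manifold $W$ over which the maps to $B$ and to $S^2$ extend.
We may assume that $q$ is a regular value of $g\colon W\to S^2$.
Then $V:=g^{-1}(q)$ has framed normal bundle, has boundary $X$, and is dual to $g^*s$, which we again denote by $s$.

\smallskip
(*) {\it If $nx\,\delta y\equiv0\bmod m$ in $H^4(C,\de C)$ for integers $n,m$, then $(nxs)\cdot(nxs)=0\in\Z_m$.}

\smallskip
{\it Proof of (*).}
Use coefficients $\Z_m$.
The map $g\colon(W,V)\to(S^2,q)$ lifts $s$ to a class $\widetilde s\in H^2(W,V)$.
The restriction of $\widetilde s$ to $(M,X)$ is the image of $\delta y\in H^2(M,C_-)=H^2(C,\de C)$.
Hence $nx\widetilde s$ vanishes in $H^4(M,X)=H^4(V\cup M,V)$, and so it comes from $H^4(W,V\cup M)$.
Thus $nxs$ has a lift $\overline a\in H^4(W,M)$ which vanishes on $(V,X)$.
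Now $\langle\overline a\cup nxs,[W]\rangle=\langle\overline a\cup nx,[V]\rangle=0$, which proves (*).

\smallskip
We compute $\theta(f,y)$ from $(W,z)$ with $z:=x+s$.
Since $s^2=0$, we have $z^2=x^2+2xs$.
Each of $x^2$, $2xs$ and $p$ vanishes on $M$ modulo $d$.
So
$$z^2\cdot(z^2-p)=x^2\cdot(x^2-p)+(2xs)\cdot(2xs)+\gamma\cdot(2xs).$$
On the right side,

$\bullet$ the first term reduces modulo $\hd$ to $\eta(\id,x)=0$;

$\bullet$ the second term is zero by (*) with $(n,m)=(2,d)$.

For the third term, pull $c$ back to $M$ and extend it to a cochain $\widetilde c$ on $W$.
The cocycle $\gamma-\delta\widetilde c$ represents a lift $\overline\gamma\in H^4(W,M;\Z_d)$.
Therefore
\begin{equation}\label{e:half}
\theta(f,y)=2\rho_\hd\langle\overline\gamma\cup xs,[W]\rangle=2\rho_\hd\int_V(\gamma-\delta\widetilde c)\cup x.
\end{equation}
This is \eqref{e:form} by Stokes' formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:theta}.a]
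If $4\nmid d$, then $4\Z_\hd=2\Z_\hd$ and we are done by \eqref{e:form}.
Let $4\mid d$.
The class $2x\,\delta y$ is divisible by 4 in the free group $H^4(C,\de C)$, so $x\,\delta y$ is even.
In the notation of the previous proof, we have modulo 2
$$\langle\overline\gamma\cup xs,[W]\rangle=p\cdot(xs)=(xs)\cdot(xs)=0.$$
The three equalities follow from $\gamma\equiv p\bmod2$, the Wu formula, and (*) with $(n,m)=(1,2)$.
Now apply \eqref{e:half}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:theta}.b]
Take a $\pi$-isomorphism $\varphi$ and a joint Seifert class $Y$.
Write $\rho_dY^2=\delta b$, so that $[b]=\beta(f_0,f_1)$.
Take the maps $C_k\to B$ to be restrictions of one map $M_\varphi\to B$ classifying the stable tangent bundle and $Y$.
Then the same $X$ and the same $V$ serve in \eqref{e:form} for both embeddings.
Only the cochains $c_k\in C^3(C_k;\Z_d)$ differ.

The difference $c_0-c_1$ is a cocycle on $\de C$.
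Let $\varepsilon\in H^3(\de C;\Z_d)$ be its class.
Extend $c_1$ to a cochain $\widetilde c_1$ on $M_\varphi$.
Then $\gamma-\delta\widetilde c_1$ vanishes on $C_1$ and equals $\delta(c_0-\widetilde c_1)$ on $C_0$.
Hence
$$\delta\varepsilon=\gamma=2\rho_dY^2=2\delta b\in H^4(M_\varphi;\Z_d).$$
By Lemma \ref{l:coh}.a, it follows that $\varepsilon-2b$ extends over $C_0$.
The class $\rho_d(2xy)$ also extends over $C_0$, because $y\in K$.
So the product of these two classes vanishes on $[\de C]$.
By \eqref{e:form}, we have modulo $\hd$
$$\theta(f_0,y)-\theta(f_1,y)=-2\langle\varepsilon x,[X]\rangle=\langle\varepsilon\cup2xy,[\de C]\rangle=\langle2b\cup2xy,[\de C]\rangle=4\,b\cap y.\qedhere$$
\end{proof}

\section{Proof of the Isotopy Criterion \ref{t:iso}}\label{s:iso}

We turn a null-bordism $(W,z)$ of $(M,Y)$, where $M:=M_\varphi$, into an $h$-cobordism.
By surgery below the middle dimension, we may assume that $W\to BSpin\times\C P^\infty$ is 4-connected.
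Then
\begin{equation}\label{e:conn}
\pi_1(W)=0,\qquad z\colon H_2(W)\to\Z\text{ is an isomorphism},\qquad H_3(W)=0.
\end{equation}

{\bf The homology of $W$.}
By \eqref{e:conn}, $H_q(W,C_k)=0$ for $q\le3$ and $k=0,1$.
By Lefschetz duality these groups also vanish for $q\ge5$, and the groups $H_4(W,C_0)$ and $H_4(W,C_1)$ are free and dual to each other.
We obtain exact sequences
$$0\to H_4(C_k)\to H_4(W)\to H_4(W,C_k)\to H_3(C_k)\to0,$$
$$0\to H_4(M)\to H_4(W)\to\Hom(H_4(W),\Z)\to H_3(M)\to0,$$
where the middle map of the second sequence is the intersection form.

The maps $H_4(\de C)\to H_4(C_k)$ are onto, by the Mayer--Vietoris sequence for $S^7$.
So $H_4(C_0)$ and $H_4(C_1)$ have the same image $A\subset H_4(W)$, and $A\cong H_2$.
Put $r:=\rk H_1$.
Since $H_3(C_k)\cong\Z^r$, the first sequence shows that $H_4(W)/A$ is a direct summand of corank $r$ in $H_4(W,C_k)$.

By Lemma \ref{l:coh}.a and duality, $H_3(M)$ is free and $\rk H_4(M)=\rk A+r$.
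So the second sequence gives a splitting
$$H_4(W)=A\oplus R\oplus L,$$
where $A\oplus R=H_4(M)$ is the radical of the form, $\rk R=r$, and $L$ is unimodular.
On the radical, $p$ vanishes and $z^2$ is divisible by $d$.
Moreover, $z^2(A)=d\Z$, since $x^2$ has divisibility $d$.

\smallskip
{\bf Killing the characteristic numbers.}
Identify $L$ with its dual, so that $p$ and $z^2$ define vectors in $L$.
Choose $v\in L$ congruent to $z^2$ modulo $d$.
Then $v$ is dual to a lift of $\rho_dz^2$, so
$$v\cdot v-v\cdot p\equiv\eta(\varphi,Y)=0\bmod\hd.$$
This integer is also even, because $p$ is characteristic for $L$.

Each of the following four moves preserves \eqref{e:conn} and adds a unimodular orthogonal summand to $L$.
In (1) and (2) we glue along $D^5\times S^2$ as in Lemma \ref{l:add}.c, using standard knots, and we add to $v$ the vector $z^2$ of the new summand.

\smallskip
(1) {\it Gluing on $\pm D$ from Lemma \ref{l:tw}.}
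This replaces $\varphi$ by $\varphi\#\psi_0$ and adds $\pm1$ to both $v\cdot v$ and $v\cdot p$.

(2) {\it Gluing on a quartic.}
Let $F\subset\C P^5$ be a smooth quartic hypersurface and $z$ the hyperplane class.
It is spin, it satisfies \eqref{e:conn} by the Lefschetz theorem, and $\langle z^4,[F]\rangle=4$, $p=-5z^2$.
Remove a neighborhood $S^2\times D^6$ of a sphere generating $H_2(F)$.
This changes neither $\pi_1$ nor $H_q$ for $q\le4$, and leaves the boundary $S^2\times S^5$.
Gluing on the result, with either orientation, adds $\pm24$ to $v\cdot v-v\cdot p$.

(3) {\it Connected sum with $\pm\Ha P^2$.}
This adds a generator $e$ with $e\cdot e=\pm1$ and $z^2(e)=0$, and replaces $p$ by $p+e$.
We may replace $v$ by $v+nde$ for any $n\in\Z$.
Then $v\cdot v-v\cdot p$ changes by $\pm nd(nd-1)$, and $p\cdot p$ changes by $\pm1$.

(4) {\it Boundary connected sum with the $E_8$-plumbing,} with either orientation, at an interior point of $C_1$.
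This changes the signature $\sigma(L)$ by $\pm8$ and does not change $v$ or $p$.
It replaces $C_1$ by its connected sum with a homotopy sphere.

\smallskip
Since $\gcd(24,d(d-1),d(d+1))=\lcm(2,\hd)$, moves (2) and (3) allow us to make $v\cdot v=v\cdot p$.
Move (1) then makes both numbers zero.
Move (3) with $n=0$ makes $p\cdot p=0$.
Now $\sigma(L)\equiv p\cdot p=0\bmod8$ \cite[II.5.2]{MH73}, so move (4) makes $\sigma(L)=0$.
We keep the notation $\varphi$ and $W$, and write $C_1':=C_1\#\Sigma$ for the modified $C_1$, where $\Sigma$ is a homotopy sphere.
The description of the homology above remains valid.

\smallskip
{\bf The choice of spheres.}
The vectors $v$ and $p$ lie in an isotropic direct summand of $L$.
Take a maximal such summand $\Lambda$.
The form $\Lambda^\perp/\Lambda$ is unimodular of signature zero.
If it were non-zero, it would contain a non-zero isotropic vector \cite[II.4.1]{MH73}, contrary to maximality.
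So $\rk\Lambda=\frac12\rk L$.

On $R\oplus\Lambda$ the intersection form and $p$ vanish, and $z^2$ is divisible by $d$.
Since $z^2(A)=d\Z$, we can add elements of $A$ to the members of a basis of $R\oplus\Lambda$ so that $z^2$ vanishes on them.
Let $U$ be the span of the new elements.
The form, $p$ and $z^2$ all vanish on $U$.
Also $U$ maps isomorphically onto a direct summand of $H_4(W,C_0)$ and of $H_4(W,C_1')$.
Its rank $r+\frac12\rk L$ is half the rank of these groups.

In Whitehead's exact sequence $\pi_4(W)\to H_4(W)\to\Gamma(\pi_2(W))=\Z$ \cite{Wh50}, the last map is evaluation of $z^2$.
So the elements of $U$ are spherical.
By the Whitney trick, a basis of $U$ is represented by disjoint embedded 4-spheres.
Their normal bundles have zero Euler class and zero $p$, so they are trivial.

\smallskip
{\bf The surgery.}
Let $W^\circ$ be the complement in $W$ of open tubular neighborhoods of these spheres, and let $W'\supset W^\circ$ be the result of surgery on them.
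Both are simply connected.
The groups $H_q(W,W^\circ)$ vanish for $q\ne4,8$, and the map
$$H_4(W,C_0)\to H_4(W,W^\circ)=\Hom(U,\Z)$$
is given by intersection.
It is onto, because $U$ is a summand of the dual group $H_4(W,C_1')$.
Its kernel contains the summand $U$ and has the same rank, so it equals $U$.
Hence $H_q(W^\circ,C_0)=0$ for $q\le3$, and $H_4(W^\circ,C_0)=U$ is generated by parallel copies of the spheres.
These copies bound disks in $W'$.
Since $H_q(W',W^\circ)=0$ for $q\le4$, we obtain $H_q(W',C_0)=0$ for $q\le4$.

The same holds for $C_1'$.
By duality all the relative groups vanish, so $W'$ is an $h$-cobordism relative to the boundary.
By the $h$-cobordism theorem, $\varphi$ extends to a diffeomorphism $C_0\to C_1\#\Sigma$.
Extending it linearly over the tubular neighborhoods gives an orientation preserving diffeomorphism $\Phi\colon S^7\to S^7\#\Sigma$ with $\Phi f_0=f_1$.

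Let $\Delta\supset f_1(N)$ be the 7-disk in $S^7$ complementary to the ball used for the sum with $\Sigma$.
By the disk theorem, $\Phi^{-1}|_\Delta\colon\Delta\to S^7$ is isotopic to the inclusion.
So $f_0=\Phi^{-1}f_1$ is isotopic to $f_1$. \qed

\section{Proof of Theorem \ref{t:torus}}\label{s:torus}

Parts (a) and (b) restate \cite[Theorem 1.1]{CSI}.
For (c), identify $H_1$, $H_3$ and $B(H_3)$ with $\Z$.
We use the calculations
$$\lambda(\tau(l,b))=l\qquad\text{and}\qquad\beta(\tau(0,b),\tau(0,0))=\pm b$$
of \cite[Lemmas 1.4.b, 2.7]{CSI}.
Here $d=0$.
By Theorem \ref{t:gen}.c and Addendum \ref{a:add}, the orbit of $f$ has $12/|\im\theta(f,\cdot)|$ elements.
If $l\ne0$, then $K=0$, so $|P_{l,b}|=12$.

Let $l=0$.
The class $\tau(0,0)$ is represented by the standard embedding
$$f\colon S^1\times S^3\to S^7\subset\C\times\C^2\times\C,\qquad f(t,w):=(t,w,0)/\sqrt2.$$
We claim that $\theta(f,1)=0$.
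Take $h(t,w):=t$ and $q:=1$ in \S\ref{s:theta}.
The points of $S^7$ whose first complex coordinate is real and non-negative form a 6-disk.
It meets the image of $f$ transversely in $f(1\times S^3)$.
So it meets $C$ in a manifold $V^\circ$ with boundary $X\sqcup S^5$.
Put $V:=V^\circ\cup_{S^5}D^6$.
The map $V^\circ\to B$ extends over $V$, because $\pi_5(B)=0$.
The cochain $c|_{V^\circ}$ extends to a cochain on $V$ with coboundary $\gamma$, because $H^4(V,V^\circ)=0$.
So the right side of \eqref{e:form} is zero by Stokes' formula, which proves the claim.

By Lemma \ref{l:theta}.b, $\theta(\tau(0,b),1)=\pm4b\in\Z_{24}$.
This element has order $6/\gcd(b,6)$.
Hence $|P_{0,b}|=2\gcd(b,6)$. \qed

\noindent{\it A star indicates a book.}

\end{document}
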